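\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\title{Projections arising from covering maps via surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem*{ThmIntro}{Theorem \ref{main}}
\newtheorem*{PropIntro}{Proposition \ref{circ}}

\theoremstyle{definition}
\newtheorem{Dfn}[equation]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\halmos}{\hfill$\square$}

\begin{document}

\begin{abstract}
Suppose $P:\Sigma\to S$ is a finite covering of surfaces and $\alpha$ is a curve on $\Sigma$. Tang showed that lifting a curve on $S$ which meets $P(\alpha)$ least often gives, up to bounded error, a closest point to $\alpha$ among all lifted curves in the curve complex of $\Sigma$. We give a short proof based on one surgery lemma and the pigeonhole principle. The resulting error bound depends on neither the surfaces nor the degree. The same holds for Tang's description of circumcentres of deck group orbits.
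\end{abstract}

\maketitle

\section{Introduction}

\subsection{The curve complex}

By a \emph{surface} we mean a connected orientable surface $X$ of genus $g$ with $p$ punctures, whose complexity $\xi(X)=3g-3+p$ is at least $2$. Marked points are thus regarded as deleted, and $|\chi(X)|=2g-2+p\geq 2$. Give $X$ a complete hyperbolic metric of finite area.

A \emph{curve} is a simple closed geodesic or, equivalently, the homotopy class of a simple loop which bounds neither a disc nor a once-punctured disc. We work with the $1$--skeleton $\C(X)$ of the curve complex. Its vertices are the curves, disjoint curves are joined by an edge of length $1$, and $d$ denotes the path metric.

A \emph{closed geodesic} on $X$ need not be simple or primitive, and crossings are always counted with multiplicity. The intersection number $i(\mu,\nu)$ of two closed geodesics is the least number of crossings between transverse loops homotopic to them. It is a standard fact that this equals the number of transverse crossings of the geodesics themselves. To \emph{push off} $\mu$ is to replace it with a generic nearby parallel copy. Given finitely many closed geodesics $\nu$, such a copy crosses each of them $i(\mu,\nu)$ times, and it avoids any prescribed finite set.

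\begin{Lem}[\cite{Hem}, \cite{Sch}]\label{hempel}
Any two intersecting curves $\alpha,\beta$ satisfy $d(\alpha,\beta)\leq 2\log_2 i(\alpha,\beta)+2$. \halmos
\end{Lem}

On a large surface one can afford more intersections. This idea is used by Aougab \cite{Aou} and Bowditch \cite{Bow14}, and we need only its simplest form.

\begin{Lem}\label{euler}
If $\sr\geq1$ and $i(\alpha,\beta)\leq \sr\sqrt{|\chi(X)|}$, then $d(\alpha,\beta)\leq 4\log_2\sr+2$.
\end{Lem}

\begin{proof}
We may assume $d(\alpha,\beta)\geq3$, so that $\alpha\cup\beta$ cuts $X$ into discs and once-punctured discs. The graph $\alpha\cup\beta$ has Euler characteristic $-i(\alpha,\beta)$, and so $|\chi(X)|\leq i(\alpha,\beta)$. The hypothesis now gives $i(\alpha,\beta)\leq\sr^2$, and Lemma \ref{hempel} applies.
\end{proof}

\subsection{Statement of results}

Consider a covering $P:\Sigma\to S$ of finite degree. For a curve $b$ on $S$, let $\Pi(b)$ be the set of components of $P^{-1}(b)$. It has diameter at most $1$ in $\C(\Sigma)$. Rafi and Schleimer \cite{RS} proved that $\Pi$ is a quasi-isometric embedding, and Tang \cite{Tang} identified the nearest point projection to its image. For $\alpha\in\C(\Sigma)$, he chooses any $b\in\C(S)$ for which $i(P(\alpha),b)$ is least and puts $\pi(\alpha)=\Pi(b)$.

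We call a constant \emph{universal} if it is independent of all surfaces, coverings and curves involved.

\begin{ThmIntro}
Every curve in $\pi(\alpha)$ lies within a universal distance of every nearest point projection of $\alpha$ to $\Pi(\C(S))$.
\end{ThmIntro}

\begin{PropIntro}
If $P$ is regular with deck group $G$, then every curve in $\pi(\alpha)$ lies within a universal distance of every circumcentre of the orbit $G\alpha$.
\end{PropIntro}

With bounds depending on $\xi(\Sigma)$ and $\deg P$, both statements are due to Tang \cite{Tang}. His proof constructs singular Euclidean surfaces, establishes an isoperimetric inequality to find wide annuli on them, and combines this with results of Bowditch \cite{Bow06} to describe hulls in $\C(\Sigma)$. This handles regular coverings, and the general case follows using the Rafi--Schleimer theorem. None of these steps is needed here.

We start instead from the fact that two geodesic arcs which cross three times can be surgered to a curve (Lemma \ref{three}). We combine this with the pigeonhole principle, once on each surface.
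\begin{itemize}
\item On $S$, a curve $b$ minimising $i(\mu,\cdot)$ satisfies $i(\mu,b)\,i(b,c)\leq 36\,i(\mu,c)$ for all $c$ (Proposition \ref{collar}).
\item On $\Sigma$, the inequality $i(\alpha,\beta)\,i(\beta,\gamma)\leq 18\,|\chi(\Sigma)|\,i(\alpha,\gamma)$ forces $\beta$ to lie near every geodesic from $\alpha$ to $\gamma$ in $\C(\Sigma)$ (Proposition \ref{between}).
\end{itemize}
For $\mu=P(\alpha)$ the first inequality lifts to the second, and the theorem follows. Beyond basic facts about hyperbolic surfaces, we quote only Lemma \ref{hempel} and a standard criterion about abstract graphs (Proposition \ref{guess}).

Several ideas are borrowed. The proof of Lemma \ref{near} follows the bicorn argument of Przytycki and Sisto \cite{PS} for closed surfaces, which was inspired by \cite{HPW}. Using three crossings in place of two accommodates punctures. Rasmussen \cite{Ras} has applied bicorns to coverings, proving quasiconvexity of the set of lifts in the graph of non-separating curves. Locating geodesics by products of intersection numbers is an idea of Bowditch \cite{Bow06}, \cite{Bow14}, and Proposition \ref{between} is a version of his description with a different proof. Proposition \ref{collar} adapts the classical principle that a systole has a collar of width comparable to its length. Related estimates for geodesic currents appear in \cite{MZ} and \cite{Sap}.

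\subsection{Organisation}

Section \ref{seccoarse} records what we need about metric graphs. In Section \ref{secint} we state the surgery lemma and deduce the two propositions above. These are applied to coverings in Section \ref{seccover}. The surgery lemma is proved in Section \ref{secsurgery}, independently of the other results.

\section{Coarse geometry}\label{seccoarse}

In a connected graph, $[x,y]$ denotes any geodesic from $x$ to $y$. We write $A\subseteq_\sr B$ if $A$ lies in the closed $\sr$--neighbourhood of $B$. By the triangle inequality,
\begin{equation}\label{detour}
d(z,[x,y])\leq\sr \quad\Longrightarrow\quad d(z,y)\leq d(x,y)-d(x,z)+2\sr .
\end{equation}
A \emph{nearest point projection} of $x$ to a set $U$ is a point of $U$ minimising $d(x,\cdot)$. A \emph{circumcentre} of a finite set $U$ is a point of the graph minimising $\max_{u\in U}d(u,\cdot)$. The graph is \emph{$\delta$--hyperbolic} if $[x,y]\subseteq_\delta[x,z]\cup[z,y]$ for every geodesic triangle.

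The following criterion is due to Masur and Schleimer \cite{MS}. We use the formulation of Bowditch, who gives a one-page proof.

\begin{Prop}[\cite{Bow14} Proposition 3.1]\label{guess}
Let $\sh\geq0$. Suppose each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $L(x,y)$ containing $x$ and $y$, so that
\begin{enumerate}
\item $L(x,y)$ has diameter at most $\sh$ in the graph whenever $d(x,y)\leq1$, and
\item $L(x,y)\subseteq_\sh L(x,z)\cup L(z,y)$ for all vertices $x,y,z$.
\end{enumerate}
Then the graph is $\delta$--hyperbolic and $L(x,y)\subseteq_\sk[x,y]$ for all vertices $x,y$, where $\delta$ and $\sk$ depend only on $\sh$. \halmos
\end{Prop}

\section{Intersection numbers and the curve complex}\label{secint}

Fix a surface $X$. An \emph{arc} is an embedded compact subinterval of a curve. A \emph{segment} is a compact geodesic path running along a closed geodesic. It may cross itself or go round several times. Transverse meetings at endpoints count as crossings.

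\subsection{Curves carried by graphs}

\begin{Dfn}
A finite graph $\Upsilon\subset X$ \emph{carries} a curve $x$ if $x$ is homotopic to a closed edge-path in $\Upsilon$ which uses each edge at most twice.
\end{Dfn}

If $\Upsilon$ carries $x$, and a loop homotopic to $\mu$ meets $\Upsilon$ in $N$ transverse crossings away from the vertices, then
\begin{equation}\label{carry}
i(\mu,x)\leq 2N.
\end{equation}

Call a graph \emph{small} if it is a union of at most three pieces, each an arc or a whole curve, which lie on distinct curves and pairwise meet in at most four points.

\begin{Lem}\label{small}
Any two curves carried by a small graph are at distance at most $25$.
\end{Lem}

\begin{proof}
Each piece contributes at most $9$ edges, so each of the two edge-paths has length at most $54$. Thicken the vertices to discs and the edges to bands. Draw the paths as disjoint strands in the bands, joined by chords in the discs. Each path has at most $54$ chords, and two chords cross at most once. The intersection number is therefore at most $54^2$, and Lemma \ref{hempel} applies.
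\end{proof}

Here is the surgery lemma, whose proof is given in Section \ref{secsurgery}.

\begin{Lem}\label{three}
If a segment $c$ crosses an arc $a$ at least three times, then $a\cup c$ carries a curve.
\end{Lem}

\subsection{Geodesics via surgery}

Let $\alpha$ and $\gamma$ be curves. A \emph{surgery pair} $(a,c)$ consists of arcs $a\subset\alpha$ and $c\subset\gamma$ which cross exactly three times. Let $\Ls(\alpha,\gamma)$ consist of $\alpha$, $\gamma$ and all curves carried by $a\cup c$ for some surgery pair $(a,c)$.

\begin{Lem}\label{near}
There are universal constants $\sk$ and $\delta$ such that $\Ls(\alpha,\gamma)\subseteq_{\sk}[\alpha,\gamma]$ for all curves $\alpha,\gamma$, and $\C(X)$ is $\delta$--hyperbolic.
\end{Lem}

\begin{proof}
Let $(a,c)$ be a surgery pair and let $x$ be a curve carried by $a\cup c$.

We first join $x$ to $\gamma$ within $\Ls(\alpha,\gamma)$ by steps of length at most $25$, by induction on $|a\cap\gamma|$. If $|a\cap\gamma|=3$, then $a\cup\gamma$ is small and carries both $x$ and $\gamma$. Otherwise, prolong $c$ along $\gamma$ until it meets $a$ for a fourth time, giving an arc $c'$. Shorten $a$ to an arc $a'$ containing exactly three of these four points. By Lemma \ref{three}, $a'\cup c'$ carries a curve $x'$. The small graph $a\cup c'$ carries both $x$ and $x'$, so $d(x,x')\leq25$. As $|a'\cap\gamma|<|a\cap\gamma|$, this completes the induction.

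By symmetry, $x$ is joined to $\alpha$ in the same way. If there are no surgery pairs, then $i(\alpha,\gamma)\leq2$ and $d(\alpha,\gamma)\leq4$. In all cases, therefore, the vertices within distance $25$ of $\Ls(\alpha,\gamma)$ span a connected subgraph $L(\alpha,\gamma)$.

Next we claim that, for every curve $\beta$,
\[\Ls(\alpha,\gamma)\subseteq_{25}\Ls(\alpha,\beta)\cup\Ls(\beta,\gamma).\]
We may assume $\beta\neq\alpha,\gamma$, and need only consider $x$ as above. If $\beta$ meets each of $a$ and $c$ at most twice, then $a\cup\beta\cup c$ is small and $d(x,\beta)\leq25$. Otherwise, take an arc $b\subset\beta$ which is minimal subject to meeting one of $a,c$ three times. It meets each of them at most three times, so $a\cup b\cup c$ is small. One of $(a,b)$, $(b,c)$ is a surgery pair. By Lemma \ref{three}, the graph $a\cup b\cup c$ thus carries a curve of $\Ls(\alpha,\beta)\cup\Ls(\beta,\gamma)$. It also carries $x$, which proves the claim.

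Finally, $\Ls(\alpha,\gamma)=\{\alpha,\gamma\}$ when $d(\alpha,\gamma)\leq1$. Hence Proposition \ref{guess} applies to the subgraphs $L(\alpha,\gamma)$ with $\sh=52$.
\end{proof}

\subsection{Geodesics via intersection numbers}

Set $\sR=\sk+25$.

\begin{Prop}\label{between}
If curves $\alpha,\beta,\gamma$ on $X$ satisfy
\[i(\alpha,\beta)\,i(\beta,\gamma)\leq 18\,|\chi(X)|\;i(\alpha,\gamma),\]
then $d(\beta,[\alpha,\gamma])\leq\sR$.
\end{Prop}

\begin{proof}
Let $N=\lceil12\sqrt{|\chi(X)|}\,\rceil$, so that $4N\leq52\sqrt{|\chi(X)|}$. By Lemmas \ref{euler} and \ref{near}, it is enough to find $x\in\Ls(\alpha,\gamma)$ with $i(x,\beta)\leq4N$. We may assume that $i(\alpha,\beta)$ and $i(\beta,\gamma)$ both exceed $N$, since otherwise $\alpha$ or $\gamma$ will do.

Push off $\beta$. Cut $\alpha$ at generic points into $\lceil i(\alpha,\beta)/N\rceil<2\,i(\alpha,\beta)/N$ arcs, each crossing $\beta$ at most $N$ times. Cut $\gamma$ in the same way. The number of pairs consisting of one arc from each curve is less than
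\[\frac{4\,i(\alpha,\beta)\,i(\beta,\gamma)}{N^2}\leq\frac{i(\alpha,\gamma)}{2}.\]
So some pair crosses at least three times, and can be shortened to a surgery pair $(a,c)$. By Lemma \ref{three}, $a\cup c$ carries a curve $x$, and \eqref{carry} gives $i(x,\beta)\leq4N$.
\end{proof}

\subsection{Minimising curves}

\begin{Prop}\label{collar}
Let $\mu$ be a closed geodesic on $X$, and let $b$ minimise $i(\mu,\cdot)$ among all curves on $X$. Then every closed geodesic $c$ satisfies
\[i(\mu,b)\,i(b,c)\leq36\,i(\mu,c).\]
\end{Prop}

\begin{proof}
We may assume that $m=i(\mu,b)$ and $i(b,c)$ are positive. Push off $\mu$, so that it crosses $b$ at $m$ distinct points, none of them on $c$. Delete at most four of these points from $b$, so that each remaining interval contains at most $m/4$ of them.

Let $s$ be a segment of $c$ with generic endpoints which crosses $b$ nine times, and let $N$ be the number of its crossings with $\mu$. Three of the nine crossings lie in the same interval. Hence they lie on an arc $a\subset b$ which crosses $\mu$ at most $m/4$ times. By Lemma \ref{three}, $a\cup s$ carries a curve $x$. Minimality of $b$ and \eqref{carry} give
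\[m\leq i(\mu,x)\leq2\left(\frac m4+N\right),\]
so $N\geq m/4$. The path going nine times round $c$ splits into $i(b,c)$ such segments. Summing over them gives $9\,i(\mu,c)\geq i(b,c)\,m/4$.
\end{proof}

\section{Covering maps}\label{seccover}

\subsection{Lifting the inequality}

Let $P:\Sigma\to S$ be a covering of finite degree $n$, and give $\Sigma$ the metric pulled back from $S$. Note that $|\chi(\Sigma)|=n\,|\chi(S)|\geq2n$. Throughout this section, fix $\alpha\in\C(\Sigma)$, a curve $b\in\C(S)$ minimising $i(P(\alpha),\cdot)$, and a curve $\beta\in\pi(\alpha)=\Pi(b)$. We regard $P(\alpha)$ as the closed geodesic $P\circ\alpha$. Using the underlying primitive geodesic instead would not change the minimisers.

\begin{Lem}\label{lift}
Let $c$ be a primitive closed geodesic on $S$ whose preimage is a union of distinct, possibly intersecting, curves $\gamma_1,\ldots,\gamma_r$. Then $d(\beta,[\alpha,\gamma_j])\leq\sR$ for some $j$.
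\end{Lem}

\begin{proof}
A path on $\Sigma$ crosses the preimage of a geodesic exactly when its image crosses that geodesic. Since $\beta\subseteq P^{-1}(b)$, and $P\circ\beta$ goes at most $n$ times round $b$, we obtain
\[i(\alpha,\beta)\leq i(P(\alpha),b),\quad\ \sum_j i(\beta,\gamma_j)\leq n\,i(b,c),\quad\ \sum_j i(\alpha,\gamma_j)=i(P(\alpha),c).\]
Proposition \ref{collar} now gives
\[\sum_j i(\alpha,\beta)\,i(\beta,\gamma_j)\leq36\,n\,i(P(\alpha),c)\leq\sum_j18\,|\chi(\Sigma)|\;i(\alpha,\gamma_j).\]
Some term on the left is at most the corresponding term on the right, and Proposition \ref{between} applies to it.
\end{proof}

\subsection{Nearest point projections}

\begin{Thm}\label{main}
If $\gamma$ is a nearest point projection of $\alpha$ to $\Pi(\C(S))$, then $d(\beta,\gamma)\leq2\sR+2$.
\end{Thm}

\begin{proof}
Choose $c\in\C(S)$ with $\gamma\in\Pi(c)$. Lemma \ref{lift} provides $\gamma'\in\Pi(c)$ with $d(\beta,[\alpha,\gamma'])\leq\sR$. Since $d(\gamma,\gamma')\leq1$ and $\beta\in\Pi(\C(S))$, we have
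\[d(\alpha,\gamma')\leq d(\alpha,\gamma)+1\leq d(\alpha,\beta)+1.\]
Thus $d(\beta,\gamma')\leq2\sR+1$ by \eqref{detour}, and so $d(\beta,\gamma)\leq2\sR+2$.
\end{proof}

\subsection{Circumcentres of orbits}

\begin{Prop}\label{circ}
If $P$ is regular with deck group $G$, and $z$ is a circumcentre of $G\alpha$, then $d(\beta,z)\leq2\sR+2\delta+1$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{lift} to the primitive geodesic underlying $P(\alpha)$, whose preimage is the union of the curves in $G\alpha$. We get $d(\beta,[\alpha,g\alpha])\leq\sR$ for some $g\in G$. By hyperbolicity, $d(\beta,[\alpha',z])\leq\sR+\delta$ for some $\alpha'\in\{\alpha,g\alpha\}$. The orbit $G\beta=\Pi(b)$ has diameter at most $1$, so
\[d(\alpha',z)\leq\max_{f\in G}d(f\alpha',\beta)=\max_{f\in G}d(\alpha',f^{-1}\beta)\leq d(\alpha',\beta)+1.\]
The result follows from \eqref{detour}.
\end{proof}

\section{The surgery lemma}\label{secsurgery}

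\begin{proof}[Proof of Lemma \ref{three}]
Let $\alpha$ be the curve containing $a$. Suppose that the connected graph $\Upsilon=a\cup c$ carries no curve. We first show that the image $H$ of $\pi_1(\Upsilon)$ in $\pi_1(X)$ is trivial or generated by a parabolic element.

Collapse a maximal tree $T\subseteq\Upsilon$ to a point $v$. The quotient map $X\to X/T$ is homotopic to a homeomorphism. The edges outside $T$ become simple loops $\ell_j$ which meet only at $v$ and generate $H$. Discard those which are null-homotopic. Each $\ell_j$, and each product $\ell_j\ell_k^{\pm1}$ with $j\neq k$, is freely homotopic to a closed path in $\Upsilon$ made of at most two distinct edges outside $T$ and at most two embedded paths in $T$. Such a path uses each edge at most twice, so none of these classes is a curve.

In particular, each $\ell_j$ bounds a once-punctured disc $D_j$. Let $j\neq k$, and suppose that neither of $\ell_j,\ell_k$ lies in the disc of the other. Then $D_j\cap D_k=\{v\}$, and a regular neighbourhood of $D_j\cup D_k$ is a twice-punctured disc. Its boundary is homotopic to $\ell_j\ell_k^{\pm1}$, and it is a curve because $X$ is not a sphere with at most three punctures. This has been excluded. So one loop lies in the disc of the other, say $\ell_k\subset D_j$. Being simple and non-trivial, it represents $\ell_j^{\pm1}$. Hence $H$ is as claimed.

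Now identify the universal cover of $X$ with the upper half-plane so that $H$ acts by horizontal translations. Let $\tilde\Upsilon$ be a component of the preimage of $\Upsilon$ with stabiliser $H$. The lifts of $a$ in $\tilde\Upsilon$ form a single $H$--orbit. A lift of $c$ in $\tilde\Upsilon$ therefore crosses, in order, three lifts $A_1,A_2,A_3$ of $\alpha$ which are $H$--translates of one another. These lines are distinct, since two geodesics in the plane cross at most once. They are disjoint, since $\alpha$ is simple. Thus $A_2$ separates $A_1$ from $A_3$.

As the lines are distinct, $H$ is non-trivial. So $\infty$ is a parabolic fixed point, and no lift of $\alpha$ ends there. The $A_j$ are therefore disjoint Euclidean semicircles of equal radius. Such semicircles lie side by side, and none of them separates the other two. This is a contradiction.
\end{proof}

\end{document}
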